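\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autz}{Aut^{\circ}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
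\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title[Invariant subvarieties of Mori fibre spaces]{Invariant horizontal subvarieties of Mori fibre spaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanc and Floris showed that a Mori fibre space $X/\p^1$ whose general fibre $F$ has Picard rank $r\ge 2$ has a section whose orbit under $\Autz(X)$ is a proper closed subset. We determine how far this extends to other bases $B$. It holds unchanged over curves of genus different from one, and it holds with a multisection when $\dim B\le 2$. A proper closed invariant subset dominating $B$ exists when $\dim B<d(r)$, where $d(r)=2r(r-2)$ for even $r\ge 4$ and $d(r)=2r(r-1)$ otherwise. All three ranges are optimal. More precisely, for every $F$ we find the exact set of dimensions of $B$ for which such a subset can fail to exist.
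\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\C$. A connected algebraic subgroup of $\Bir(\p^n)$ acts regularly on some smooth projective rational variety, hence also on a Mori fibre space $\pi\colon X\to B$ obtained from it by the minimal model program. For $n=2$ this leads to Enriques' list of the maximal connected algebraic subgroups. For $n=3$ it is the way in which Blanc, Fanelli and Terpereau \cite{BFT} recovered the classification of Umemura. The same approach has since produced families of maximal subgroups in higher dimension \cite{FlZ}, and a classification for $C\times\p^2$ with $C$ an irrational curve \cite{FoZ}.

To compare two Mori fibre spaces one needs equivariant birational maps, and these usually start with the blow-up of an invariant subvariety. The blow-up changes the general fibre only if its centre is \emph{horizontal}, that is, maps onto $B$. One therefore wants to know when there is a proper closed horizontal subset invariant under $\Autz(X)$, and how small it can be chosen. We write
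\[\Autz(X)_B=\{g\in\Autz(X)\mid \pi g=\pi\}.\]

Blanc and Floris \cite[Theorem~A]{BF} answered this when $B=\p^1$ and the general fibre has Picard rank at least two. They proved that $\Autz(X)_{\p^1}$ is not transitive on a general fibre. They also found a section whose $\Autz(X)$-orbit is a proper closed subset meeting each fibre in one orbit of $(\Autz(X)_{\p^1})^\circ$. For threefolds over irrational curves, Fong and Zimmermann \cite{FoZ} study the groups degree by degree, and invariant sections appear in their maximality criterion in degree~$5$. We know of no general result over bases of higher dimension.

Some restriction on the base is needed. Let $Q\subset\p^4$ be a smooth quadric and let
\[X=\{(x,h)\in Q\times(\p^4)^\vee\mid x\in h\}\longrightarrow(\p^4)^\vee\]
be the family of its hyperplane sections. This is a Mori fibre space with general fibre $\p^1\times\p^1$. The union of the smooth fibres is one orbit of $\SO_5$, so no proper closed horizontal subset is invariant. Our main result gives the exact range of validity of each part of the theorem of Blanc and Floris. For $r\ge2$, put
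\[d(r)=\begin{cases}2r(r-2)&\text{if $r\ge4$ is even,}\\ 2r(r-1)&\text{otherwise.}\end{cases}\]
The first values are $4,12,16,40,48,84,96$.

\begin{theoremA}\label{ThmA}
Let $\pi\colon X\to B$ be a Mori fibre space whose general fibre has Picard rank $r\ge2$, and let $N=(\Autz(X)_B)^\circ$. Then $\Autz(X)_B$ is not transitive on a general fibre, and the following hold.
\begin{enumerate}
\item If $\dim B<d(r)$, or if $N$ is not trivial, there is a closed horizontal subvariety $s\subset X$ such that
\[\mathcal S=\Autz(X)\cdot s=\Autz(X)_B\cdot s=N\cdot s\]
is a proper closed subset of $X$. All points of $s$ have the same parabolic stabiliser $P\subseteq N$, and the action gives an isomorphism $N/P\times s\simeq\mathcal S$ over $B$.
\item If $\dim B\le2$, one can choose $s$ generically finite over $B$.
\item If $B$ is a curve of genus different from $1$, one can choose $s$ to be a section. Every fibre of $\mathcal S\to B$ is then one orbit of $N$.
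\end{enumerate}
These ranges are optimal. For every $r\ge 2$, the conclusion of $(1)$ fails for some $\pi$ in each dimension $\dim B\ge d(r)$. That of $(2)$ fails for some $\pi$ in each dimension $\dim B\ge3$. That of $(3)$ fails for some $\pi$ over each elliptic curve and in each dimension $\dim B\ge2$, even if rational sections are allowed.
\end{theoremA}

The case $B=\p^1$ is \cite[Theorem~A]{BF}. Part (1) applies whenever $\dim B\le 3$, hence whenever $\dim X\le5$. The sixfold above is thus a counterexample of the least possible dimension.

The bound $d(r)$ comes from a finer one, which depends on the fibre itself. Let $S$ be a simple group with Lie algebra $\fs$, and let $I$ be an orbit of some group of automorphisms of its Dynkin diagram. It consists of $e\in\{1,2,3\}$ nodes. Let $S/P_I$ be the flag variety with marked nodes $I$. We call $(S/P_I)^m$ a \emph{balanced flag variety of type $(\fs,e,m)$}; its Picard rank is $em$. The link between such symmetric markings and fibres of Mori fibre spaces is due to Codogni, Fanelli, Svaldi and Tasin \cite{CFST}.

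For $em\ge 2$, Tables~\ref{T1} and~\ref{T2} define an integer $\delta(\fs,e,m)$. A variety $F$ may have several types, as happens for $\p^3\times\p^3$, and we let $\delta(F)$ be the least of the corresponding integers. For instance,
\[\delta(\p^1\times\p^1)=4,\quad\delta(\p(T_{\p^2}))=6,\quad\delta((\p^1)^3)=12,\quad\delta(\p^2\times\p^2)=18.\]

\begin{theoremA}\label{ThmB}
Let $\pi\colon X\to B$ be a Mori fibre space whose general fibre has Picard rank at least $2$. If no proper closed horizontal subset of $X$ is invariant under $\Autz(X)$, then the general fibres are all isomorphic to one balanced flag variety $F$, and $\dim B\ge\delta(F)$.

Conversely, for every balanced flag variety $F$ with $\rho(F)\ge2$ and every $n\ge\delta(F)$, there is such a Mori fibre space with general fibre $F$ and $\dim B=n$.
\end{theoremA}

The proof in \cite{BF} applies Bend and Break to sections. In Section~\ref{SecOrbits} we use the fixed locus of a Borel subgroup of $N$ instead. This gives the product structure of $\mathcal S$, which Blanc and Floris had obtained over $\p^1$, and parts (2) and (3) of Theorem~\ref{ThmA}.

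Theorem~\ref{ThmB} is proved as follows. If there is no invariant horizontal subset, the stabiliser of the generic point of $B$ is transitive on the generic fibre. Since $\rho(X/B)=1$, this stabiliser has a semisimple quotient of outer type over $\C(B)$, although it lies in a group defined over $\C$. In Section~\ref{SecOuter} we bound the codimension of such subgroups. In Section~\ref{SecMfs} we show that every bound is attained, and we complete the proofs of both theorems.

\section{Preliminaries}

\subsection{Mori fibre spaces and their automorphisms}\label{SubMfs}
Varieties are irreducible. A \emph{Mori fibre space} is a surjective morphism $\pi\colon X\to B$ of normal projective varieties with connected fibres, such that $\dim B<\dim X$, the variety $X$ is terminal and $\Q$-factorial, $-K_X$ is $\pi$-ample and $\rho(X/B)=1$. The last condition has the following consequence for a fibre $F$.
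\begin{equation}\label{extend}
\text{If every line bundle on $F$ has a power that extends to $X$, then $\rho(F)=1$.}
\end{equation}

Put $G=\Autz(X)$ and $N=(\Autz(X)_B)^\circ$. By Blanchard's lemma \cite[Proposition~4.2.1]{BSU}, $G$ acts on $B$ and $\pi$ is equivariant. For a suitable $a>0$, the sheaf $\mathcal O_X(-aK_X)$ is invertible, $\pi$-very ample and canonically $G$-linearised. So the stabiliser $G_b$ of a point $b$ acts on the fibre $X_b$ through a linear group. Twisting by a sufficiently ample line bundle from $B$, we also get an $N$-equivariant embedding $X\subseteq\p(V)$, where $V$ is an $N$-module. In particular $N$ is linear. We do not assume that $G$ is linear.

\begin{lemma}\label{Ros}
Let $f\colon Y\to B$ be a surjective morphism of projective varieties, equivariant for a connected algebraic group $D$. Assume that no proper closed invariant subset of $Y$ maps onto $B$. Then, for $b$ in a dense open subset of $B$, each connected component of $f^{-1}(b)$ is an orbit of $(D_b)^\circ$.
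\end{lemma}
\begin{proof}
By Rosenlicht's theorem \cite{Ros}, there are a dense invariant open subset $Y_0\subseteq Y$ and a morphism $q\colon Y_0\to Z$ whose fibres are the orbits. After shrinking we may assume that $Z$ is affine. By hypothesis $f(Y\setminus Y_0)\ne B$. If $b\notin f(Y\setminus Y_0)$, a connected component of $f^{-1}(b)$ is a complete connected subset of $Y_0$, so $q$ is constant on it. It therefore lies in one orbit of $D$, hence in one orbit of $D_b$. The connected components of the latter are the orbits of $(D_b)^\circ$ that it contains.
\end{proof}

\begin{lemma}\label{Solv}
Let $\pi\colon X\to B$ be a Mori fibre space whose general fibre has Picard rank at least $2$.
\begin{enumerate}
\item The group $G$ has no simply connected dense orbit in $B$.
\item If $\dim B\le2$ and $b\in B$ is general, then $(G_b)^\circ$ acts on $B$ through a solvable group.
\end{enumerate}
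\end{lemma}
\begin{proof}
(1): Suppose that $B_0=G/G_b$ is such an orbit. Its connected \'etale cover $G/(G_b)^\circ$ is trivial, so $G_b$ is connected. The fibre $F=X_b$ is normal, and $G_b$ acts on it through a connected linear group. Hence every line bundle on $F$ has a $G_b$-linearised power. This power extends to $\pi^{-1}(B_0)=G\times^{G_b}F$, and a further power extends to $X$ by $\Q$-factoriality. This contradicts \eqref{extend}.

(2): We may assume that the image $\overline G$ of $G$ in $\Aut(B)$ is not trivial. Let $b$ be a smooth point that is not fixed by $\overline G$. The group $\overline G_b$ is linear, because it acts faithfully on a finite infinitesimal neighbourhood of $b$. Suppose that its identity component is not solvable. It then contains a non-trivial connected semisimple group $L$.

Some ample $L$-linearised line bundle has an invariant section not vanishing at $b$, so $b$ has an $L$-invariant affine neighbourhood $\Omega$. By Luna's slice theorem \cite{Luna}, after shrinking $\Omega$ there is an equivariant morphism $\Omega\to T_bB$ obtained by base change from an \'etale morphism $\Omega/\!/L\to T_bB/\!/L$. As $L$ acts faithfully on $T_bB$, we have $\dim B=2$ and $L=\SL(T_bB)$. Thus $T_bB/\!/L$ is a point and $\Omega\simeq\mathbb A^2$.

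The tangent space of $G\cdot b$ at $b$ is a non-zero $L$-submodule of $T_bB$, so $G\cdot b$ is open. It contains $\Omega$, which consists of $b$ and one dense $L$-orbit. A smooth variety with a simply connected dense open subset is simply connected, and this contradicts (1).
\end{proof}

\subsection{Flag varieties over non-closed fields}\label{SubGalois}
Let $K$ be a field containing $\C$, let $\Gamma=\mathrm{Gal}(\Kb/K)$, and let $\Sigma$ be a connected semisimple $K$-group. The group $\Gamma$ acts on the Dynkin diagram of $\Sigma_{\Kb}$ by the $*$-action, which is trivial if $\Sigma$ is split. We use two standard properties of it (see \cite[\S\S6, 12]{BT65}).

First, Galois conjugation of irreducible representations is given by the $*$-action on highest weights. Secondly, let $Y$ be a projective $K$-variety homogeneous under $\Sigma$. The set $J$ of marked nodes of $Y_{\Kb}$ is $\Gamma$-stable, and $\Pic(Y_{\Kb})$ is the permutation module $\Z^J$. So the rank of $\Pic(Y)$ is the number of $\Gamma$-orbits in $J$.

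\begin{definition}
An adjoint semisimple $K$-group $\Sigma$ has \emph{type $(\fs,e,m)$} if its Lie algebra over $\Kb$ is a sum of $m$ copies of the simple algebra $\fs$, and some $\Gamma$-orbit contains exactly $e$ nodes of each component of its Dynkin diagram.
\end{definition}

In this case $\Gamma$ permutes the simple factors transitively, so the only normal $K$-subgroups of $\Sigma$ are $1$ and $\Sigma$.

\section{Closed orbits of sections and multisections}\label{SecOrbits}

In this section $\pi\colon X\to B$ is a Mori fibre space whose general fibre has Picard rank at least $2$. We fix a Borel subgroup $R\subseteq N$, and denote by $G'$ the identity component of its normaliser in $G$. Since $N$ is normal in the connected group $G$ and its Borel subgroups are conjugate, we have
\begin{equation}\label{Frattini}
G=N\cdot G'.
\end{equation}

\subsection{The fixed locus of a Borel subgroup}

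\begin{lemma}\label{Product}
Let $s$ be a closed subvariety of the fixed locus $X^R$. All points of $s$ have the same parabolic stabiliser $P\subseteq N$, and the action gives a closed embedding $N/P\times s\to X$. Its image is different from $X$, unless $s=X$ and $N$ is trivial.
\end{lemma}
\begin{proof}
Embed $X$ in $\p(V)$ as in Section~\ref{SubMfs}. The set $\p(V)^R$ is the disjoint union of finitely many subspaces $\p(V_\lambda)$, where $V_\lambda$ is the space of $R$-eigenvectors of weight $\lambda$. So $s$ lies in one of them. The unipotent radical of $N$ is normal and contained in $R$, hence acts trivially on the submodule generated by $V_\lambda$. This submodule is therefore $M\otimes V_\lambda$, where $M$ is the irreducible module of highest weight $\lambda$. Here $V_\lambda$ is identified with $v\otimes V_\lambda$ for a highest weight vector $v\in M$.

Let $P$ be the stabiliser of $[v]\in\p(M)$. The map $N/P\times s\to X$ is the restriction of the Segre embedding of $\p(M)\times\p(V_\lambda)$, which proves the first assertion.

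Suppose that $X\simeq N/P\times s$ with $P\ne N$. The subvarieties $N/P\times\{x\}$ are contracted by $\pi$. As $\rho(X/B)=1$, every curve contracted by $\pi$ is then contracted by the projection to $s$. So these subvarieties are the fibres of $\pi$, which contradicts \eqref{extend}. Hence the image can be $X$ only if $P=N$, and then $s=X$ and $N$ acts trivially.
\end{proof}

\begin{proposition}\label{AnyBase}
If $N$ is not trivial, or if $X$ has a proper closed $G$-invariant horizontal subset, then there is a subvariety $s$ as in Theorem~$\ref{ThmA}(1)$. In all cases, $\Autz(X)_B$ is not transitive on a general fibre.
\end{proposition}
\begin{proof}
Let $Y$ be $X$ in the first case and the given subset in the second. By Borel's fixed point theorem, $Y^R$ meets every fibre. So it has a horizontal irreducible component $s$, which is invariant under the connected group $G'$. By \eqref{Frattini} we have $G\cdot s=N\cdot s$, and Lemma~\ref{Product} gives the other properties.

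If $N$ is not trivial, $N\cdot s$ cuts out on a general fibre a non-empty proper subset invariant under $\Autz(X)_B$. If $N$ is trivial, then $\Autz(X)_B$ is finite. In neither case is it transitive on a general fibre.
\end{proof}

\subsection{Bases of dimension at most two}

\begin{proposition}\label{Multi}
Assume that for general $b\in B$ the group $(G_b)^\circ$ acts through a solvable group, either on $B$ or on $X_b$. Then there is a subvariety $s$ as in Theorem~$\ref{ThmA}(1)$ which is generically finite over $B$. This applies in particular if $\dim B\le2$.
\end{proposition}
\begin{proof}
Let $s$ be minimal among the closed $G'$-invariant horizontal subsets of $X^R$. It is irreducible, since $G'$ is connected. For general $b$, each connected component of $s\cap X_b$ is an orbit of $D=(G'_b)^\circ$, by Lemma~\ref{Ros}.

The identity component of the kernel of $D\to\Aut(B)$ lies in the normaliser of $R$ in $N$, which is $R$. So under either hypothesis $D$ acts on $X_b$ through a connected solvable linear group. A complete orbit of such a group is a point, hence $s\to B$ is generically finite. In particular $s\ne X$, and we conclude by \eqref{Frattini} and Lemma~\ref{Product}. The last assertion follows from Lemma~\ref{Solv}(2).
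\end{proof}

The next proof degenerates a cycle to one fixed by a Borel subgroup. This is a familiar device, used for example in \cite{FMSS}.

\begin{proposition}\label{Section}
Assume that $B$ is a curve, and that $G$ acts trivially on it if it has genus $1$. Then there is a section $s$ as in Theorem~$\ref{ThmA}(1)$.
\end{proposition}
\begin{proof}
The image of $G$ in $\Aut(B)$ is trivial if $B$ has positive genus. If $B=\p^1$, it is a proper connected subgroup of $\PGL_2$ by Lemma~\ref{Solv}(1). So $G$ is linear and $G/N$ is solvable. If $\widetilde R$ is a Borel subgroup of $G$ containing $R$, we thus have $G=N\widetilde R$.

The general fibre is rationally connected \cite{Zhang}, so $\pi$ has a section $s_0$ by \cite{GHS}. The closure of the $G$-orbit of $[s_0]$ in the Hilbert scheme is projective, hence contains a point fixed by $\widetilde R$. The corresponding effective $1$-cycle has degree one over $B$. It therefore has exactly one horizontal component $s$, and $s$ is an $\widetilde R$-invariant section.

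As $R$ acts trivially on $B$, it fixes $s$ pointwise. Moreover $G\cdot s=N\cdot s$, and Lemma~\ref{Product} applies.
\end{proof}

\subsection{Two examples}
Both examples are quotients of a smooth $(\p^1\times\p^1)$-bundle by a finite group that acts freely on the base and exchanges the two rulings. Such a quotient is smooth and the two rulings become numerically equivalent on it, so it is a Mori fibre space. The first construction is the usual one of a homogeneous bundle over an elliptic curve; compare \cite{FoZ}.

\begin{example}\label{Ex1}
Let $C$ be an elliptic curve, and choose an isogeny $E\to C$ with kernel $A\simeq\Z/4\times\Z/2$. Let $A$ act on $F=\p^1\times\p^1$ through the commuting automorphisms
\[\alpha(x,y)=(y,-x),\qquad\beta(x,y)=(1/x,1/y).\]
The fixed points $(0,0)$ and $(\infty,\infty)$ of $\alpha$ are exchanged by $\beta$, so $F^A$ is empty. For $k\ge0$, consider
\[X=(E\times^AF)\times\p^k\longrightarrow B=C\times\p^k.\]
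The vector fields on $X$ tangent to the fibres form the space $H^0(F,T_F)^A$. This space is zero, because $\alpha^2$ and $\beta$ act on each factor $\p^1$ as a Klein four-group. So $N$ is trivial, and any $s$ as in Theorem~\ref{ThmA}(1) is $G$-invariant.

The group $E$ acts on $X$, and its subgroup $A$ preserves each fibre without fixing any point. Hence $s\to B$ is not birational.
\end{example}

\begin{example}\label{Ex2}
Let $Y=\p(T_{\p^2})\times_{\p^2}\p(T_{\p^2})$. Let $\widetilde Z\to Z$ be a connected \'etale double cover of a smooth projective variety of any positive dimension. Consider
\[X=(Y\times\widetilde Z)/(\Z/2)\longrightarrow B=\p^2\times Z,\]
where the involution exchanges the two factors of $Y$. A vector field on $Y\times\widetilde Z$ tangent to the fibres is given by two traceless endomorphisms of the simple bundle $T_{\p^2}$, so it is zero. Again $N$ is trivial, and any $s$ as in Theorem~\ref{ThmA}(1) is $G$-invariant.

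The group $\PGL_3$ acts on $X$. The stabiliser of $b\in B$ acts on $X_b\simeq\p^1\times\p^1$ through the diagonal $\PGL_2$, which has no finite orbit. Hence $s\to B$ is not generically finite.
\end{example}

\section{Subgroups of outer type}\label{SecOuter}

\subsection{The list of bounds}
Let $w$ be the least dimension of a non-trivial $\fs$-module. It is $n$ for $\fsl_n$, for $\fsp_n$ ($n$ even) and for $\fso_n$ ($n\ge7$). It is $7,26,27,56,248$ for $G_2,F_4,E_6,E_7,E_8$. We regard $\fsl_2$ as $\fsp_2$, $\fso_5$ as $\fsp_4$, and $\fso_6$ as $\fsl_4$. Every type then belongs to exactly one row $i$ of Table~\ref{T1}.

\begin{definition}
Let $(\fs,e,m)$ be a type with $em\ge2$. If it appears in Table~\ref{T2}, then $\delta(\fs,e,m)$ is the value given there. Otherwise
\[\delta(\fs,e,m)=\gamma_i-m\dim\fs.\]
\end{definition}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|c|l}
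$i$&$\fs$&$e$&$\gamma_i$\\ \hline
1&$\fso_n$ $(n\ge7)$, $G_2$, $F_4$, $E_8$&$1$ or $2$&$\binom{wm}{2}$\\
2&$\fsp_n$ $(n\ge2)$, $E_7$&1&$\binom{wm+1}{2}$\\
3&$\fsl_n$ $(n\ge3)$, $E_6$&1&$w^2m^2-m$\\
4&$\fsl_n$ $(n\ge3,\ n\ne4)$, $E_6$&2&$\binom{2wm}{2}-m$\\
5&$\fsl_4$&2&$\binom{6m}{2}$\\
6&$\fso_8$&3&$\binom{24m}{2}$
\end{tabular}
\medskip
\caption{The general values.}\label{T1}
\end{table}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l|c|l}
&$(\fs,e,m)$&$\delta$&attained by $G\supset H^\circ$\\ \hline
(a)&$(\fsl_2,1,m)$, $m\ge4$ even&$2m(m-2)$&$\SO_{2m}\supset(\SO_4)^{m/2}$\\
(b)&$(\fso_n,2,1)$, $n\ge6$ even&$n$&$\SO_{n+1}\supset\SO_n$\\
(c)&$(\fsl_n,2,1)$, $n\ge5$ odd&$n(n+1)$&$\Sp_{2n}\supset\GL_n$\\
(d)&$(\fsl_3,2,1)$&6&$G_2\supset A_2$\\
(e)&$(\fso_8,3,1)$&24&$F_4\supset D_4$\\
(f)&$(\fsl_3,2,3)$&54&$E_6\supset A_2^3$\\
(g)&$(E_6,2,1)$&54&$E_7\supset E_6\cdot\mathbb G_m$\\
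(h)&$(\fso_8,3,2)$&192&$E_8\supset D_4^2$\\
(i)&$(\fsl_3,2,4)$&216&$E_8\supset A_2^4$
\end{tabular}
\medskip
\caption{The special types. In each case $H^\circ$ has maximal rank.}\label{T2}
\end{table}

The rest of this section proves the following bound.

\begin{proposition}\label{Codim}
Let $G$ be a connected algebraic group over $\C$, let $K\supseteq\C$ be a field, and let $H\subseteq G_K$ be a closed connected $K$-subgroup. If $H$ has a quotient $\Sigma$ of type $(\fs,e,m)$ with $em\ge2$, then
\[\dim G-\dim H\ge\delta(\fs,e,m).\]
\end{proposition}

\subsection{Reduction to simple groups}
We fix $\Sigma$ and argue by induction on $\dim G$.

Suppose that $G$ has a proper closed connected normal subgroup $G_1\ne1$. The image of $H\cap(G_1)_K$ in $\Sigma$ is either $\Sigma$ or trivial. In the first case we replace $(G,H)$ with $G_1$ and the identity component of $H\cap(G_1)_K$. In the second we replace it with $G/G_1$ and the image of $H$. The codimension does not increase and $\Sigma$ remains a quotient, so induction applies. As $G$ is not solvable, Chevalley's structure theorem now allows us to assume that $G$ is linear with simple Lie algebra.

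Suppose that $H$ is not reductive. By the theorem of Borel and Tits \cite[\S3]{BT71}, it lies in a proper parabolic $K$-subgroup of $G_K$. As $G_K$ is split, this subgroup is conjugate under $G(K)$ to $P_K$, for a parabolic subgroup $P\subsetneq G$. Induction applies to $P$.

We may therefore assume that $H$ is reductive. We have $H\ne G_K$, because the $*$-action for $\Sigma$ is not trivial. From now on Lie algebras and modules are taken over $\Kb$. We write $\fg$ for the Lie algebra of $G$. That of $H$ is a direct sum of ideals
\[\fk\oplus\fz,\]
where $\fk\simeq\fs^m$ is defined over $K$ and maps isomorphically onto the Lie algebra of $\Sigma$.

\subsection{The classical groups}
Assume that $\fg$ is $\fsl(V)$, $\fso(V)$ or $\fsp(V)$, where $V$ and its bilinear form are defined over $\C$. For a $\fk$-module $M$, put $\nu(M)=\dim M-\dim M^{\fk}$, and let $c=\nu(\fg)$. Since $\fz\subseteq\fg^{\fk}$, we have
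\[\dim G-\dim H\ge c-m\dim\fs.\]
So it is enough to prove
\[c\ge\tbinom{2m}{2}\ \text{for (a)},\qquad c\ge\tbinom{n+1}{2}\ \text{for (b)},\qquad c\ge\tbinom{2n+1}{2}-1\ \text{for (c)},\]
and $c\ge\gamma_i$ for every other type in row $i$. Indeed, for (d)--(i) the numbers $\gamma_i-m\dim\fs$ are $6,248,126,1352,1072,240$, and none is smaller than the value in Table~\ref{T2}. For fixed $w$ and $m$ we have
\begin{equation}\label{order}
\gamma_1\le\gamma_2\le\gamma_3\le\gamma_4,\qquad\text{and}\qquad\gamma_3\le\gamma_5\le\gamma_4\ \text{ if }w=4.
\end{equation}

Let $U$ be a non-trivial irreducible $\fk$-submodule of $V$. Up to isomorphism it has $t$ Galois conjugates, and all of them occur in $V$. Let $W\subseteq V$ be a sum of one copy of each, and put $\ell=\dim W=t\dim U$.

\begin{lemma}\label{ThreeCases}
One of the following holds.
\begin{enumerate}
\item[(I)] $U\simeq U^*$ and $c\ge\binom\ell2$. Moreover $c\ge\binom{\ell+1}2$, unless $U$ is orthogonal, $V=W$ and $\fg=\fso(V)$.
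\item[(II)] $U^*\not\simeq U$ is a conjugate of $U$, and $c\ge\binom\ell2-\frac t2$. Moreover $c\ge\binom{\ell+1}2-\frac t2$, unless $V=W$ and $\fg=\fso(V)$.
\item[(III)] $U^*$ is not a conjugate of $U$, and $c\ge\ell^2-t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to a trivial summand, $\fg$ is $V\otimes V^*$, $\Lambda^2V$ or $S^2V$. If it contains $W\otimes W^*$ up to a trivial summand, then $c\ge\ell^2-t\ge\binom{\ell+1}2$, because $t\le\ell/2$. This settles the case $\fg=\fsl(V)$.

In the other two cases, it also settles the situations where $V$ contains $W\oplus W^*$. This happens when $U^*$ is not a conjugate of $U$. It happens too when one of $U$, $V$ is orthogonal and the other is symplectic, since each conjugate of $U$ then has even multiplicity in $V$.

In the remaining cases we use the inclusions
\[\fsp(V)\supseteq S^2W,\qquad\fso(V)\supseteq\Lambda^2W\oplus(W\otimes V/W).\]
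The invariants of $S^2W$, respectively $\Lambda^2W$, have dimension $0$ in (I) and $t/2$ in (II). Finally, $\nu(U\otimes M)\ge\dim U$ for each irreducible $M$, by Schur's lemma. So $\nu(W\otimes V/W)\ge\ell$ if $V\ne W$.
\end{proof}

Let $k$ be the number of simple factors of $\fk$ acting non-trivially on $U$. Then $U$ is a tensor product of $k$ non-trivial $\fs$-modules, so $\dim U\ge w^k$. Every factor acts non-trivially on some conjugate of $U$, so $tk\ge m$. Therefore
\begin{equation}\label{ell}
\ell\ge\frac{w^k}{k}\,m\ge wm,\qquad\text{and}\qquad\ell\ge\frac{w^2}{2}\,m\ \text{ if }k\ge2.
\end{equation}

\smallskip\noindent\emph{Case} (I). The inequality $c\ge\binom{wm}2$ settles (a), and row 1 apart from (b).

The tensor factors of $U$ are self-dual. So $\ell\ge w'm$, where $w'$ is the least dimension of a non-trivial self-dual irreducible $\fs$-module. For $\fsl_4$ we have $w'=6$, hence $c\ge\gamma_5\ge\gamma_3$. For $\fsl_3$, $\fsl_5$, $E_6$ we have $w'=8,24,78$, and for $\fsl_n$ with $n\ge6$ we have $w'\ge\binom n2$. In these cases $w'>2w$, so $c\ge\binom{2wm+1}2$. This settles (c), and rows 3, 4, 5 apart from (b).

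For (b) we have $\ell\ge n$. If $c<\binom{n+1}2$, Lemma~\ref{ThreeCases} gives $\fg=\fso_n=\fk$, which is excluded.

In row 6 we need $\ell\ge24m$. This follows from \eqref{ell} if $k\ge2$. If $k=1$, then either $\dim U\ge28$ and $t\ge m$, or $\dim U=8$ and $t=3m$ because $e=3$.

In row 2, suppose that $c<\gamma_2$. Then $\ell=wm$, the module $U$ is orthogonal, and $\fg=\fso_\ell$. If $k=1$, then $\dim U=w$, which is impossible because the module of dimension $w$ is symplectic. So \eqref{ell} forces $k=w=2$, $\dim U=4$ and $m=2t$. As $\fso_4$ is not simple, $m\ge4$. This is type (a), which is already settled.

\smallskip
In the two remaining cases $\fs$ has a module that is not self-dual. So $\fs$ is neither $\fsl_2$ nor $\fso_8$, and we have $w\ge3$ and $e\le2$. Duality is given by the unique involution of the Dynkin diagram of $\fs$.

\smallskip\noindent\emph{Case} (II). A factor acting non-trivially on a module also does so on its dual. Hence $tk\ge2m$ and $\ell\ge2wm$. As $t\le\ell/w$, we get
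\[c\ge\binom\ell2-\frac{\ell}{2w}\ge\gamma_4.\]
For (b) we have $\gamma_4\ge\binom{n+1}2$; when $n=6$ this reads $27\ge21$. By \eqref{order}, only (c) is left.

For (c) we have $t=2$ and $\ell\ge2n$. Lemma~\ref{ThreeCases} gives the required bound unless $\ell=2n$, $V=U\oplus U^*$ and $\fg=\fso(V)$. In that case $U$ and $U^*$ are the only irreducible submodules of $V$, so some element of $\Gamma$ exchanges them. They are complementary maximal isotropic subspaces, and as $n$ is odd they belong to different families. This is impossible, because both families are defined over $\C$.

\smallskip\noindent\emph{Case} (III). We have $c\ge\ell^2-\ell/w\ge\gamma_3$, which suffices if $e=1$.

If $e=2$, the stabiliser in $\Gamma$ of a simple factor induces the involution of its diagram. As $U^*$ is not a conjugate of $U$, this forces $k\ge2$. So $m\ge2$, which excludes (b) and (c). Moreover $t\le\ell/9$, and $\ell\ge\frac32wm$ by \eqref{ell}. Thus
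\[c\ge\tfrac89\ell^2\ge2w^2m^2>\gamma_4.\]

\subsection{The exceptional groups}
Assume now that $\fg$ is exceptional. We use two facts from the classification of subalgebras \cite{BdS,Dyn}.

\begin{enumerate}
\item[(E1)] A proper reductive subgroup of $G_2,F_4,E_6,E_7,E_8$ has codimension at least $6,16,26,54,112$ respectively.
\item[(E2)] The proper subalgebras of maximal rank that are powers of a simple algebra are the following:
\[A_2,A_1^2\subset G_2;\quad B_4,D_4,A_2^2,A_1^4\subset F_4;\quad A_2^3\subset E_6;\quad A_7,A_1^7\subset E_7;\]
\[D_8,A_8,D_4^2,A_4^2,A_2^4,A_1^8\subset E_8.\]
\end{enumerate}
We write $\overline\delta$ for the largest value of $\delta(\fs,e,m)$ over the possible $e$.

Suppose first that $\fk$ has maximal rank, so that $\fz=0$. The algebra $B_4$ does not occur, as $em\ge2$. Nor does $A_2^2\subset F_4$: one factor is spanned by long roots and the other by short roots, so they are not Galois conjugate. In the other cases the bound holds:
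\[\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cc|cc|c|cc|cccccc}
\fk&A_2&A_1^2&D_4&A_1^4&A_2^3&A_7&A_1^7&D_8&A_8&D_4^2&A_4^2&A_2^4&A_1^8\\ \hline
\dim\fg/\fk&6&8&24&40&54&70&112&128&168&192&200&216&224\\
\overline\delta&6&4&24&16&54&56&84&16&90&192&140&216&96
\end{array}\]

Suppose now that $\fk$ has smaller rank than $\fg$. Here are all the possibilities for $\fk$ of rank at most $7$, with $\overline\delta$ in brackets.
\[\begin{array}{c|l}
\text{rank}&\\ \hline
2&A_1^2\,(4),\ A_2\,(6)\\
3&A_3\,(6),\ A_1^3\,(12)\\
4&A_1^4\,(16),\ C_2^2\,(16),\ D_4\,(24),\ A_4\,(30),\ A_2^2\,(48),\ G_2^2\,(63)\\
5&D_5\,(10),\ A_5\,(30),\ A_1^5\,(40)\\
6&D_6\,(12),\ A_3^2\,(36),\ C_3^2\,(36),\ A_1^6\,(48),\ C_2^3\,(48),\ B_3^2\,(49),\\
 &A_2^3\,(54),\ E_6\,(54),\ A_6\,(56),\ G_2^3\,(168)\\
7&D_7\,(14),\ A_7\,(56),\ A_1^7\,(84)
\end{array}\]
Fact (E1) gives the bound for all but nine pairs $(\fg,\fk)$. The algebra $\fz$ is reductive, and its rank is at most the difference of the ranks of $\fg$ and $\fk$. When this difference is $1,2,3$, we get $\dim\fz\le3,14,21$ respectively. This settles seven of the nine pairs:
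\[\begin{array}{c|cccc|cc|c}
\fg&\multicolumn{4}{c|}{E_6}&\multicolumn{2}{c|}{E_7}&E_8\\
\fk&A_4&A_2^2&A_5&A_1^5&G_2^2&A_6&G_2^3\\ \hline
\dim G-\dim H\ge&40&48&40&60&84&82&192
\end{array}\]

The last two are $G_2^2\subset E_6$ and $G_2^3\subset E_7$, and we show that these inclusions do not exist. The smallest modules of $G_2,E_6,E_7$ have Dynkin indices $2,6,12$. Restriction to a simple subalgebra multiplies the index by a positive integer \cite{Dyn}. All irreducible modules of $G_2^m$ are orthogonal, so the symplectic $E_7$-module of dimension $56$ would restrict to a module $M\oplus M$.

We would thus obtain a $G_2^m$-module $M$ of index at least $6$ on each factor, with $(m,\dim M)=(2,27)$ or $(3,28)$. As $\dim M<49$, no irreducible summand is non-trivial for two factors. As $\dim M<14m$, some factor acts non-trivially on a single summand, of dimension $7$. The index on this factor is $2$, a contradiction. This completes the proof of Proposition~\ref{Codim}.\qed

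\section{Mori fibre spaces without invariant horizontal subsets}\label{SecMfs}

\subsection{Construction of the extremal examples}
Let $F$ be a balanced flag variety of type $(\fs,e,m)$, with $em\ge2$. We view it as a variety of parabolic subalgebras of $\fs^m$, and denote by $J$ its set of $em$ marked nodes.

\begin{lemma}\label{Pairs}
There are a connected linear group $G$, a closed subgroup $H$ of codimension $\delta(\fs,e,m)$, and a homomorphism $H\to\Aut(\fs^m)$ whose image contains the inner automorphisms and has $J$ as an orbit.
\end{lemma}
\begin{proof}
For the types of Table~\ref{T2}, let $H$ be the normaliser in $G$ of the group $H^\circ$ in the last column. It acts by conjugation on the derived algebra $\fs^m$ of the Lie algebra of $H^\circ$. We check that $J$ is an orbit.
\begin{itemize}
\item In (a), $H$ contains the permutations of the factors $\SO_4$ and the products of reflections in two different factors. A reflection exchanges the two simple ideals of $\fso_4$.
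\item In (b), $H\simeq\mathrm O_n$ exchanges the two spin nodes. For $n=8$ we may assume, by triality, that these are the marked ones.
\item In (c), (d) and (g), the Weyl group of $G$ contains $-1$, which induces the involution of the diagram of $\fs$.
\item In (e), the Weyl group of $F_4$ is the automorphism group of the root system $D_4$.
\item In (f), the rotation of the extended diagram of $E_6$ belongs to the Weyl group and permutes the three factors. The longest element preserves $A_2^3$ and acts as $-1$ on one factor.
\item In (h) and (i), we use that every automorphism of the lattice $E_8$ belongs to the Weyl group. This lattice is obtained from $D_4^2$ by adding the diagonal of $(D_4^*/D_4)^2$, which is preserved by the exchange of the factors and by simultaneous triality. It is also obtained from $A_2^4$ by adding the tetracode in $(A_2^*/A_2)^4$. The automorphism group of this code contains $-1$ and is transitive on the four coordinates.
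\end{itemize}

For the other types, let $M$ be a non-trivial $\fs$-module of dimension $w$. If $(\fs,e)=(\fso_8,2)$, take the one attached to the unmarked end node. Define a module $W$ as follows:
\begin{itemize}
\item $W=M$ in rows 1, 2, 3;
\item $W=M\oplus M^*$ in row 4;
\item $W=\Lambda^2M$ in row 5;
\item $W$ is the sum of the three modules of dimension $8$ in row 6.
\end{itemize}
Let $L\subseteq\GL(W)$ be the connected group with Lie algebra $\fs$. In rows 3 and 4, enlarge it by the scalars of $M$, acting by their inverses on $M^*$. Let $G$ be $\Sp(W^{\oplus m})$ in row 2, $\GL(W^{\oplus m})$ in row 3, and $\SO(W^{\oplus m})$ in the other rows. Then $L^m$ has codimension $\gamma_i-m\dim\fs$ in $G$, and it has finite index in its normaliser.

Let $\sigma$ be the cyclic permutation of the $m$ summands. If $\det\sigma=-1$, then $\dim W$ is odd, and we compose $\sigma$ with $-1$ on one summand. Thus $\sigma\in G$. If $e=1$, let $H$ be generated by $L^m$ and $\sigma$.

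If $e>1$, the twist of $W$ by a diagram automorphism permuting the $e$ marked nodes cyclically is isometric to $W$. So this automorphism is induced by some $\tau\in\mathrm O(W)$ normalising $L$. If $m\ge2$, let $H$ be generated by $L^m$, $\sigma$ and $(\tau,\tau,1,\dots,1)$. If $m=1$, then $\fs=\fsl_n$ with $n\ge6$ even, since the other types are in Table~\ref{T2}. In this case $\det\tau=(-1)^n=1$, and we let $H$ be generated by $L$ and $\tau$.
\end{proof}

\begin{proposition}\label{Construction}
For each $n\ge\delta(\fs,e,m)$, there is a Mori fibre space $X\to B$ with general fibre $F$ and $\dim B=n$, such that the preimage of a dense open subset of $B$ lies in one orbit of $\Autz(X)$.
\end{proposition}
\begin{proof}
Take $G$ and $H$ from Lemma~\ref{Pairs}. The group $H$ acts transitively on $F$ and on the set of extremal rays of its cone of curves. The variety $X_0=G\times^HF$ is homogeneous under $G$ and projective over $G/H$. Choose smooth projective equivariant compactifications $\overline X\supseteq X_0$ and $\overline B\supseteq G/H$ with a morphism $\overline X\to\overline B$ extending the projection.

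The divisor $K_{\overline X}$ is not pseudo-effective over $\overline B$. By \cite[Corollary~1.3.3]{BCHM}, a minimal model program over $\overline B$ ends with a Mori fibre space $X\to B$ over $\overline B$. As $G$ is connected, every step is equivariant, hence is an isomorphism on the open orbit $X_0$. Being proper over $G/H$, this orbit is the full preimage of $G/H$ in $X$.

The curves of $F$ contracted by $X\to B$ span a non-zero $H$-invariant face of the cone of curves of $F$. This face is the whole cone. So $B\to\overline B$ is an isomorphism over $G/H$, and $X\to B$ has the required properties for $n=\delta(\fs,e,m)$. For larger $n$, take $X\times\p^k\to B\times\p^k$.
\end{proof}

\subsection{The proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
The converse statement follows from Proposition~\ref{Construction}, applied to a type of $F$ that realises $\delta(F)$. Indeed, a horizontal subset meets the dense orbit, so it is all of $X$ if it is closed and invariant.

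Assume now that $X$ has no proper closed horizontal subset invariant under $G=\Autz(X)$. Let $K=\C(B)$, let $\eta\in B(K)$ be the generic point, and let $H$ be the identity component of its stabiliser in $G_K$. Then
\[\dim G-\dim H\le\dim B.\]

By Lemma~\ref{Ros}, there is a dense open subset $B_0\subseteq B$, with preimage $X_0$, such that the morphism
\[\{(g,x)\in G\times X_0\mid\pi(gx)=\pi(x)\}\longrightarrow X_0\times_{B_0}X_0,\qquad(g,x)\mapsto(gx,x)\]
is surjective. It stays surjective over the geometric generic point of $B$. The generic fibre $X_\eta$ is geometrically integral, so $H(\Kb)$ is transitive on $X_\eta(\Kb)$.

The image $\Sigma$ of $H$ in $\Aut(X_\eta)$ is a connected linear group, since $-K_{X_\eta}$ is ample. It acts faithfully and transitively on a projective variety. Its radical and its centre lie in every parabolic subgroup, so they are trivial. Thus $\Sigma$ is adjoint semisimple and $(X_\eta)_{\Kb}$ is one of its flag varieties. By faithfulness, the set $J$ of marked nodes meets every component of the Dynkin diagram.

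The closure in $X$ of a divisor of $X_\eta$ is $\Q$-Cartier, and it is numerically proportional to $K_X$ over $B$. Numerical and linear equivalence agree on a flag variety, so $\Pic(X_\eta)$ has rank one. By Section~\ref{SubGalois}, $J$ is a single Galois orbit. Hence the Galois group permutes the components of the diagram transitively, and the stabiliser of a component is transitive on its marked nodes.

It follows that $\Sigma$ has some type $(\fs,e,m)$, and that $(X_\eta)_{\Kb}\simeq F_{\Kb}$ for a balanced flag variety $F$ of this type. This isomorphism spreads out over a finite cover of an open subset of $B$. So the general fibres are isomorphic to $F$, and $em=\rho(F)\ge2$. Proposition~\ref{Codim} now gives
\[\dim B\ge\delta(\fs,e,m)\ge\delta(F).\qedhere\]
\end{proof}

\begin{lemma}\label{Minimum}
If $em\ge2$, then $\delta(\fs,e,m)\ge d(em)$, with equality if and only if $\fs=\fsl_2$.
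\end{lemma}
\begin{proof}
Row 2 and type (a) give $\delta(\fsl_2,1,m)=d(m)$. Let $\fs\ne\fsl_2$. If $m=1$, then $\delta\ge6>d(2)$ for $e=2$, and $\delta=24>d(3)$ for $e=3$. For (f), (h) and (i), compare with $d(6)=48$ and $d(8)=96$.

In the remaining cases $m\ge2$, and Table~\ref{T1} gives $\delta=q\binom m2+m\delta_1$. Here $\delta_1\ge0$ is the value of $\gamma_i-m\dim\fs$ at $m=1$, and $q=w^2,w^2,2w^2,4w^2,36,576$ in the six rows. In each row $q\ge9e^2$, so $\delta\ge\frac94(em)^2>d(em)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Proposition~\ref{AnyBase} shows that $\Autz(X)_B$ is not transitive on a general fibre, and it gives (1) when $N$ is not trivial. If $\dim B<d(r)$, then Theorem~\ref{ThmB} and Lemma~\ref{Minimum} provide a proper closed invariant horizontal subset, so Proposition~\ref{AnyBase} applies again. Parts (2) and (3) follow from Propositions~\ref{Multi} and~\ref{Section}.

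The bound in (1) is optimal by Theorem~\ref{ThmB}, since $\delta((\p^1)^r)=d(r)$. The ranges in (2) and (3) are optimal by Examples~\ref{Ex2} and~\ref{Ex1} respectively.
\end{proof}

\end{document}
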